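\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newcommand{\C}{{\mathbb C}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\J}{{\mathcal J}}
\newcommand{\Gr}{{\rm Gr}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Gp}{\Gamma_{\!+}}
\newcommand{\Yt}{\widetilde{Y}}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\ges}{\geqslant}
\newcommand{\les}{\leqslant}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{ithm}{Theorem}
\newtheorem{icor}{Corollary}
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]

\begin{document}
\title[Sharp bounds for maximal Jordan blocks]
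{Sharp bounds for maximal Jordan blocks of isolated hypersurface singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
For an arbitrary isolated hypersurface singularity in $n$ variables, we bound the number of Jordan blocks of maximal size of the Milnor monodromy, for each eigenvalue and with the optimal constant, by the Milnor numbers of general linear sections. We deduce that the largest number of blocks of size $n$ among singularities with Milnor number at most $\mu$ has order $\mu^{1-1/n}$ for $n\ges4$ and $\mu^{2/3}\log\mu$ for $n=3$, and is $\mu^{2/3+o(1)}$ for $n=2$. For Newton non-degenerate singularities with $n\ges4$ the order is only $(\mu\log^2\mu)^{(n-1)/(n+1)}$.
\end{abstract}
\maketitle

\section*{Introduction}

Let $f\colon(\C^n,0)\to(\C,0)$, $n\ges2$, be a holomorphic germ with an isolated critical point. We denote its Milnor fiber, Milnor number and multiplicity by $F_f$, $\mu_f$ and $m_f$. By the monodromy theorem, the Jordan blocks of the monodromy on $H^{n-1}(F_f,\C)$ have size at most $n$, and at most $n-1$ for the eigenvalue $1$. We call a block {\it maximal} if it attains this bound. Blocks of size $n$ were first found in \cite{AC}, \cite{Ma}. The maximal blocks correspond to the spectral pairs of extreme weight, see Section~\ref{S1}. Since the monodromy is defined over $\Q$, the number of maximal blocks with eigenvalue $\la$ depends only on the order $r$ of $\la$. We denote it by $\nu_{f,r}$. The total number of blocks of size $n$ is
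\begin{equation*}
\nu_f:=\textstyle\sum_{r\ges2}\varphi(r)\,\nu_{f,r},
\end{equation*}
where $\varphi$ is Euler's function. This is also the top Betti number of the non-archimedean Milnor fiber, see \cite{Ni}.

If $f$ is convenient and Newton non-degenerate, the spectral pairs can be computed from the Newton polytope $\Gp(f)$. This goes back to Steenbrink \cite{St}; see \cite{vDS}, \cite{MT}, \cite{Sta}, and the recent paper \cite{JKSY}, which was our starting point. For general $f$, Dimca and Saito \cite{DS} express the number of maximal blocks by means of a resolution, and show that it is not determined by the combinatorics of the resolution. These formulas do not say {\it how large} the extreme weight part can be. One has $\nu_f\les p_g$, with $p_g$ the geometric genus, so inequalities of Durfee type (see \cite{Y}) give bounds linear in $\mu_f$. We know of no earlier general bound of smaller order.

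Let $\mu_f^{(i)}$ be the Milnor number of the restriction of $f$ to a general linear subspace of dimension $i$, with $\mu_f^{(0)}=1$, see \cite{Te1}. Set
\begin{equation*}
\ga_f:=\mu_f^{(n-1)}+\mu_f^{(n-2)},
\end{equation*}
and let $\al_f$ be the minimal spectral number. No non-degeneracy is assumed in our main inequality.

\begin{ithm} \label{T1}
For any $f$ as above and any $r\ges1$, we have
\begin{equation} \label{1}
\nu_{f,r}<\frac{\ga_f}{(n-1)!\;r^{n-1}}.
\end{equation}
Moreover $\nu_{f,r}=0$ if $r>1/\al_f$, and in particular if $r>m_f$. For each $n$ there is a sequence of singularities along which the ratio of the two sides of \eqref{1} tends to $1$ for every $r$.
\end{ithm}

\begin{icor} \label{C1}
If $n\ges4$, then
\begin{equation} \label{2}
\nu_f<\Bigl(\frac{\zeta(n-2)}{\zeta(n-1)}-1\Bigr)\frac{\ga_f}{(n-1)!},
\end{equation}
where $\zeta$ is the Riemann zeta function, and the constant is optimal.
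\end{icor}

Let $J_n(\mu)$ be the maximum of $\nu_f$ over all $f$ in $n$ variables with $\mu_f\les\mu$. We write $a\ll b$ if $a\les Cb$ for a constant $C$ depending only on $n$, and $a\asymp b$ if $a\ll b\ll a$.

\begin{ithm} \label{T2}
For $\mu$ sufficiently large, we have
\begin{equation} \label{3}
\begin{aligned}
J_n(\mu)&\asymp\mu^{1-1/n}\qquad(n\ges4),\\
J_3(\mu)&\asymp\mu^{2/3}\log\mu,\\
\mu^{2/3}\ll J_2(\mu)&\ll\mu^{2/3}\log^2\mu.
\end{aligned}
\end{equation}
\end{ithm}

For each size $k<n$ the corresponding maximum has order $\mu$, see Remark~\ref{R7.1}. So the growth exponent is determined for every size and every dimension. We do not determine the logarithmic factor for $n=2$.

The singularities giving the lower bounds in \eqref{3} become Newton non-degenerate only after a blowup. The next theorem shows that, at least for $n\ges4$, the extremal behavior cannot be seen in the class covered by the Newton polytope formulas. Define $J_n^{\rm nd}(\mu)$ like $J_n(\mu)$, allowing only convenient Newton non-degenerate $f$.

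\begin{ithm} \label{T3}
For $n\ges4$ and $\mu$ sufficiently large, we have
\begin{equation} \label{4}
J_n^{\rm nd}(\mu)\asymp(\mu\log^2\mu)^{(n-1)/(n+1)}.
\end{equation}
\end{ithm}

The proof of Theorem~\ref{T1} starts from the remark that the extreme weight part has a single Hodge type. Galois conjugation therefore moves every maximal block of order $r$ to the {\it small} spectral number $1/r$. (For the related fact that poles of order $n$ of motivic zeta functions have the form $-1/r$, see \cite{NX}.) We bound the multiplicity of this spectral number by the colength of a multiplier ideal on a hyperplane, and estimate the colength by reduction mod $p$. The idea of differentiating in characteristic $p$ to get bounds of Durfee type appears in \cite{Y}. The curve case needs a different argument, which applies Jarn\'ik's lattice point bound \cite{Ja} along the tree of Puiseux roots, see Section~\ref{S6}. Theorem~\ref{T3} uses a theorem of Andrews \cite{An} and the method of caps, as in \cite{BL}.

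\tableofcontents
\numberwithin{equation}{section}

\section{Spectral pairs of extreme weight} \label{S1}

We collect the known results used below. Let $H_\la$ be the generalized $\la$-eigenspace of $H^{n-1}(F_f,\C)$. For the mixed Hodge structure of \cite{St}, the Hodge types lie in $[0,n-1]^2$, and $W$ is the monodromy filtration with center $n-1$ if $\la\ne1$, and $n$ if $\la=1$. So for $\la$ of order $r$ we have
\begin{equation*}
\nu_{f,r}=\dim\Gr^W_{2n-2}H_\la,
\end{equation*}
and this equals $\dim W_0H_\la$ if $r\ges2$, while $W_0H_1=0$. The multiplicity of a spectral number $\al\in(0,1]$ is $n_{f,\al}=\dim\Gr_F^{n-1}H_\la$ with $\la=e^{-2\pi i\al}$. As $\Gr^W_{2n-2}$ has type $(n-1,n-1)$, the choice $\la=e^{-2\pi i/r}$ gives
\begin{equation} \label{1.1}
\nu_{f,r}\les n_{f,1/r}\qquad(r\ges1).
\end{equation}

Let $\pi\colon Y\to(\C^n,0)$ be an embedded resolution of $f$ which factors through the blowup of $0$ and is an isomorphism outside $0$. For an exceptional divisor $E$, set $N_E:=\ord_Ef$ and $k_E:=\ord_EK_{Y/\C^n}$. Put $\OO:=\OO_{\C^n,0}$ and
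\begin{equation*}
I_\al:=\{g\in\OO\mid\ord_Eg+k_E\ges\lfloor\al N_E\rfloor\ \text{for all exceptional}\ E\}.
\end{equation*}
For $\al<1$ this is the multiplier ideal $\J(f^\al)$. By \cite{Bu}, which extends results of Varchenko and M.~Saito, we have for sufficiently small $\ep>0$
\begin{equation} \label{1.2}
n_{f,\al}=\dim I_{\al-\ep}/I_\al\qquad(0<\al\les1).
\end{equation}

Let $\ell$ be a common multiple of the $N_E$, and $\Yt$ be the normalization of $\{f\circ\pi=t^\ell\}\subset Y\times\C$. Let $\Delta$ be the dual complex whose $j$-simplices are the connected components of the inverse images in $\Yt$ of the intersections of $j+1$ exceptional divisors. It has dimension at most $n-1$. The weight spectral sequence gives an isomorphism
\begin{equation} \label{1.3}
W_0H^{n-1}(F_f,\Q)\cong H^{n-1}(\Delta,\Q),
\end{equation}
under which the monodromy acts as a generator of the covering group, see \cite{St} and also \cite{Ni}, \cite{DS}.

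Assume for the moment that $f$ is convenient and Newton non-degenerate. A vertex of $\Gp(f)$ is {\it interior} if all its coordinates are positive. Let $V_f$ be the set of interior vertices. By \cite[Theorems 1.1 and 1.2]{MT} and \cite{vDS},
\begin{equation} \label{1.4}
\nu_{f,r}=\#(V_f\cap r\Z^n)\quad(r\ges2),\qquad\nu_{f,1}\ges\#V_f.
\end{equation}
In this case we also have
\begin{equation} \label{1.5}
\#\bigl(\Z_{>0}^n\setminus\Gp(f)\bigr)\les\mu_f\les n!\,{\rm vol}\bigl(\R_{\ges0}^n\setminus\Gp(f)\bigr).
\end{equation}
Indeed, the left term counts the spectral numbers less than $1$ by \cite{Sa}, and the right term is the colength of $(x_1\partial_1f,\dots,x_n\partial_nf)$ by \cite{Ko}.

Finally, for any isolated singularity $g$ in $d\ges1$ variables and general linear coordinates, Teissier \cite{Te1}, \cite{Te2} proved
\begin{equation} \label{1.6}
\dim\OO_{\C^d,0}/(g,\partial_1g,\dots,\partial_{d-1}g)=\mu_g^{(d)}+\mu_g^{(d-1)},\qquad\mu_g^{(i)}\les\mu_g^{i/d}.
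\end{equation}
Since $\mu_f^{(1)}=m_f-1$, it follows that
\begin{equation} \label{1.7}
\ga_f\les2\mu_f^{1-1/n},\qquad m_f\les\mu_f^{1/n}+1.
\end{equation}

\section{Multiplicities of small spectral numbers} \label{S2}

We need an auxiliary estimate of Durfee type. What matters here is its dependence on the exponent $c$.

\begin{lem} \label{L2.1}
Let $g$ be an isolated singularity in $d\ges1$ variables, and $c\in(0,1)\cap\Q$. Then
\begin{equation*}
\dim\OO_{\C^d,0}/\J(g^c)\les\frac{c^d}{d!}\bigl(\mu_g^{(d)}+\mu_g^{(d-1)}\bigr).
\end{equation*}
\end{lem}

\begin{proof}
By finite determinacy we may take $g$ to be a polynomial, written in general linear coordinates. Let $\sigma$ be the left-hand side, and $e:=\mu_g^{(d)}+\mu_g^{(d-1)}$. Spread out the data over a finitely generated $\Z$-algebra, and reduce at a general closed point, whose characteristic $p$ can be taken arbitrarily large. Let $A$ be the resulting regular local ring at the origin, $I\subset A$ the reduction of $\J(g^c)$, and $Q:=(\partial_1g,\dots,\partial_{d-1}g)\subset A$. By generic flatness and \eqref{1.6}, the colengths of $I$ and $(g)+Q$ are $\sigma$ and $e$.

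By \cite[Theorem 6.8]{HY}, $I$ is the test ideal $\tau(g^c)$. By \cite{BMS}, the latter contains the smallest ideal whose Frobenius power contains $g^j$, where $j:=\lceil cp\rceil$. Thus $g^j\in I^{[p]}$. We may assume $j<p$. The ideal $I^{[p]}$ is stable under derivations, and for $\beta\in\N^{d-1}$ with $|\beta|=k\les j$ we have
\begin{equation*}
\partial^\beta(g^j)\equiv j(j-1)\cdots(j-k+1)\,g^{j-k}\textstyle\prod_i(\partial_ig)^{\beta_i}\mod g^{j-k+1}.
\end{equation*}
The numerical factor is a unit. So, with $M:=A/I^{[p]}$, the cyclic module $g^{j-k}M/g^{j-k+1}M$ is annihilated by $(g)+Q^k$. The colength of this ideal is at most $e\binom{k+d-2}{d-1}$, since there are $\binom{k+d-2}{d-1}$ monomials of degree less than $k$ in the $d-1$ generators of $Q$. The length of $M$ is $p^d\sigma$ by the flatness of Frobenius, and $g^jM=0$. Hence
\begin{equation*}
p^d\sigma\les e\sum_{k=1}^j\binom{k+d-2}{d-1}=e\binom{j+d-1}{d}.
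\end{equation*}
Dividing by $p^d$ and letting $p\to\infty$, we get the assertion.
\end{proof}

\begin{thm} \label{T2.1}
For any rational $\al\in(0,1]$, we have
\begin{equation} \label{2.1}
n_{f,\al}<\frac{\al^{n-1}}{(n-1)!}\,\ga_f.
\end{equation}
\end{thm}

\begin{proof}
Let $L=\{l=0\}$ be a general hyperplane through $0$. It is transversal to $f^{-1}(0)$ outside $0$, so we may assume that $\pi$ resolves $lf$. Write $\pi^*L=L'+\sum_Eb_EE$, where $L'$ is the proper transform. All $b_E$ are at least $1$, since the exceptional divisors lie over $0$. Take $c=\al-\ep$ with $\ep>0$ rational and so small that \eqref{1.2} holds and
\begin{equation} \label{2.2}
\lfloor cN_E\rfloor+b_E\ges\lfloor\al N_E\rfloor\quad\text{for all}\ E.
\end{equation}
Then $lI_c\subset I_\al$, so $I_c/I_\al$ lies in the kernel of $l$ on the finite dimensional space $\OO/I_\al$. The kernel and cokernel have the same dimension. Therefore
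\begin{equation} \label{2.3}
n_{f,\al}\les\dim\OO_{L,0}/I_\al\OO_{L,0}.
\end{equation}

We now argue as in the proof of the restriction theorem \cite[Theorem 9.5.1]{La}. Put $G:=K_{Y/\C^n}-\lfloor c\,{\rm div}(f\circ\pi)\rfloor-\sum_Eb_EE$. By adjunction, the direct image of $\OO_{L'}(G)$ is $\J((f|_L)^c)$. By local vanishing \cite[Theorem 9.4.1]{La} and the projection formula, $R^1\pi_*\OO_Y(G-L')=0$. So $\pi_*\OO_Y(G)$ surjects onto $\J((f|_L)^c)$. Its stalk at $0$ is contained in $I_\al$ by \eqref{2.2}, hence
\begin{equation*}
\J((f|_L)^c)\subset I_\al\OO_{L,0}.
\end{equation*}
Together with \eqref{2.3} and Lemma~\ref{L2.1} for $g=f|_L$, this gives $n_{f,\al}\les c^{n-1}\ga_f/(n-1)!$. Since $c<\al$, Theorem~\ref{T2.1} follows.
\end{proof}

\section{Newton polytopes with many vertices} \label{S3}

Fix integers $R\ges2$ and $K\ges2R$. For $b\in\R^{n-1}$, set $|b|:=\sum_ib_i$, $\|b\|^2:=\sum_ib_i^2$, and
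\begin{equation*}
\begin{aligned}
q(b)&:=\|b\|^2-R^2+K(R-|b|),\\
B&:=\{b\in\Z_{>0}^{n-1}\mid K(R-|b|)\ges R^2\}.
\end{aligned}
\end{equation*}
The function $q$ vanishes at $R$ times each unit vector, and $0<q(b)<q(0)$ for $b\in B$. For each $b\in B$, choose an integer $a(b)$ with
\begin{equation} \label{3.1}
Rq(b)\les a(b)<Rq(b)+R.
\end{equation}
Since $\gcd(b)<R$, {\it the residue of $a(b)$ modulo $\gcd(b)$ can be prescribed arbitrarily.} Define
\begin{equation} \label{3.2}
h(x,y):=c_0\,x^{Rq(0)}+\sum_{i=1}^{n-1}c_i\,y_i^R+\sum_{b\in B}c_b\,x^{a(b)}y^b,
\end{equation}
with general coefficients. This polynomial is convenient and Newton non-degenerate, and has degree $Rq(0)$ in $x$ and total degree $R$ in $y$.

\begin{lem} \label{L3.1}
The interior vertices of $\Gp(h)$ are the points $(a(b),b)$ for $b\in B$.
\end{lem}

\begin{proof}
Fix $b\in B$, and consider the linear form $\Lambda(a',b'):=a'-R\,\nabla q(b)\cdot b'$. Its coefficients are positive, because $2b_i<K$. Any other exponent $(a',b')$ of $h$ satisfies $a'\ges Rq(b')$ and $b'\ne b$. Since $q(b')=q(b)+\nabla q(b)\cdot(b'-b)+\|b'-b\|^2$, we get from \eqref{3.1}
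\begin{equation*}
\Lambda(a',b')\ges Rq(b)-R\,\nabla q(b)\cdot b+R>\Lambda(a(b),b).
\end{equation*}
So $(a(b),b)$ is a vertex. The remaining exponents lie on the coordinate axes.
\end{proof}

\section{Proofs of Theorem~\ref{T1} and Corollary~\ref{C1}} \label{S4}

The inequality \eqref{1} follows from \eqref{1.1} and Theorem~\ref{T2.1} with $\al=1/r$. If $\nu_{f,r}\ne0$, then $1/r$ is a spectral number by \eqref{1.1}, so $\al_f\les1/r$. We also have $\al_f\ges1/m_f$, since the log canonical threshold $\min(\al_f,1)$ is at least $1/m_f$.

For the optimality, take $K=R^2$ in Section~\ref{S3}, so that $B=\{b\in\Z_{>0}^{n-1}\mid|b|<R\}$, and choose $a(b)$ divisible by $\gcd(b)$. By \eqref{1.4} and Lemma~\ref{L3.1},
\begin{equation*}
\nu_{h,r}\ges\#(B\cap r\Z^{n-1})=\binom{\lfloor(R-1)/r\rfloor}{n-1}\qquad(r\ges1).
\end{equation*}
The restriction of $h$ to $x=0$ is a Fermat polynomial of degree $R$. The semicontinuity of Milnor numbers then gives $\ga_h\les(R-1)^{n-1}+(R-1)^{n-2}$. Hence the ratio of the two sides of \eqref{1} tends to $1$ as $R\to\infty$, for each $r$. This proves Theorem~\ref{T1}.

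For $n\ges4$ we have $\sum_{r\ges1}\varphi(r)r^{1-n}=\zeta(n-2)/\zeta(n-1)$. Summing \eqref{1} over $r\ges2$ with weights $\varphi(r)$ gives \eqref{2}. The same sequence shows that the constant is optimal, by Fatou's lemma. This proves Corollary~\ref{C1}.

\section{Degenerate examples} \label{S5}

The polynomials $h$ have large Milnor numbers, since they are long in the $x$-direction. We now place many copies of $h$ at the singular points of one tangent cone, in the spirit of superisolated singularities \cite{Lu}.

Take $K=2R$, so that $B=\{b\in\Z_{>0}^{n-1}\mid|b|\les R/2\}$ and $Rq(0)=R^3$. Set $e:=R^2$ and $d:=eR=R^3$, and choose $a(b)\equiv-d$ modulo $\gcd(b)$. Define
\begin{equation} \label{5.1}
f(z_0,\dots,z_{n-1}):=z_0^d\,h\bigl(z_0,(z_1/z_0)^e-1,\dots,(z_{n-1}/z_0)^e-1\bigr).
\end{equation}
This is a polynomial of degree at most $2R^3$.

\begin{prop} \label{P5.1}
The polynomial \eqref{5.1} has an isolated singularity at $0$, and
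\begin{equation} \label{5.2}
\mu_f\les(2R^3)^n,\qquad\nu_{f,r}\ges R^{2(n-1)}\binom{\lfloor R/2r\rfloor}{n-1}\quad(r\ges2).
\end{equation}
\end{prop}

\begin{proof}
The initial form of $f$ is $\sum_{i\ges1}c_i(z_i^e-z_0^e)^R$. The projective hypersurface it defines is smooth along $z_0=0$. At a singular point with $z_0=1$, each $z_i$ is zero or an $e$-th root of unity. No nonempty partial sum of the $c_i$ vanishes, so no $z_i$ is zero there. The singular points are thus the $e^{n-1}$ points $P$ with $(z_i/z_0)^e=1$ for all $i$.

Blow up the origin. Near the exceptional divisor, the total transform of $f$ has normal crossings outside the points $P$. At each $P$, the functions $x=z_0$ and $y_i=(z_i/z_0)^e-1$ are local coordinates, and the pullback of $f$ is $x^dh(x,y)$. Let $\Sigma$ be a regular subdivision of the dual fan of $\Gp(h)$ which does not subdivide the proper faces of $\R_{\ges0}^n$. As $h$ is convenient and non-degenerate, the toric modifications defined by $\Sigma$ at the points $P$ complete an embedded resolution $\pi$, which is an isomorphism outside $0$. So the singularity is isolated, and the bound for $\mu_f$ follows from B\'ezout's theorem.

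It remains to construct cycles in the complex $\Delta$ of \eqref{1.3}. Fix $P$ and $b\in B$. Put $v:=(d+a(b),b)$ and $g:=\gcd(v)=\gcd(b)$, and let $\chi^v$ be the monomial in $x,y$ with exponent $v$. Let $C$ be the normal cone of $\Gp(h)$ at $(a(b),b)$. Since this vertex is interior and $h$ is convenient, $C\setminus\{0\}$ lies in the open orthant. The cones of $\Sigma$ contained in $C$ therefore define a triangulated $(n-1)$-cell in the dual complex of $\pi^{-1}(0)$.

Let $Z\subset Y$ be the union of the points given by the $n$-dimensional cones in $C$ and the compact curves given by the $(n-1)$-dimensional cones meeting the interior of $C$. The function $(f\circ\pi)/\chi^v$ is holomorphic near $Z$ and equals the constant $c_b$ on $Z$. So $f\circ\pi=\psi^g$ near $Z$, where $\psi$ is $\chi^{v/g}$ times a unit. Over a neighborhood of $Z$, the space $\Yt$ is then the disjoint union of $g$ pieces
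\begin{equation*}
\Yt_\omega=\{t^{\ell/g}=\omega\psi\}\qquad(\omega^g=1),
\end{equation*}
which are cyclically permuted by the covering group. Since $v/g$ is primitive and $\Sigma$ is regular, each piece has exactly one point over each torus-fixed point of $Z$. Consequently its part over each curve of $Z$ is connected. The oriented cell thus lifts to $g$ chains $\sigma_\omega$ of dimension $n-1$ in $\Delta$, whose boundaries lie over the boundary of the cell.

An $(n-1)$-dimensional cone of $\Sigma$ in $\partial C$ is normal to a compact edge of $\Gp(h)$. Its curve meets the proper transform of $f^{-1}(0)$, at a root of the edge polynomial. The covering $\Yt\to Y$ is totally ramified at such a point, so the inverse image of the curve is connected. Each $(n-2)$-simplex in the boundary of the cell therefore has a unique lift, and $\partial\sigma_\omega$ is independent of $\omega$.

The differences $\sigma_\omega-\sigma_{\omega'}$ are hence cycles. They span a space on which every $g$-th root of unity other than $1$ occurs once as an eigenvalue. Different pairs $(P,b)$ involve disjoint sets of $(n-1)$-simplices, and $\Delta$ has no $n$-simplices. By \eqref{1.3} we get $\nu_{f,r}\ges e^{n-1}\#(B\cap r\Z^{n-1})$, which is the second inequality of \eqref{5.2}.
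\end{proof}

\section{Curve case} \label{S6}

For $n=2$, summing \eqref{1} gives only $\nu_f\ll m_f^2$, which is no better than linear in $\mu_f$. We use the following instead.

\begin{thm} \label{T6.1}
If $n=2$, then $\nu_f\ll m_f^{2/3}\mu_f^{1/3}\log^2m_f$.
\end{thm}

\begin{proof}
Put $m:=m_f\ges2$. In general linear coordinates, $f$ is a unit times $\prod_{i=1}^m(y-\eta_i(x))$, where the $\eta_i$ are Puiseux series of order at least $1$. By \eqref{1.6},
\begin{equation} \label{6.1}
\kappa:=\textstyle\sum_{i\ne j}\ord(\eta_i-\eta_j)=\mu_f+m-1\les2\mu_f.
\end{equation}
A {\it cluster} is a set of the form $s=\{i\mid\ord(\eta_i-\eta_j)\ges\rho\}$ with at least two elements. Two clusters are nested or disjoint. Let $\rho_s$ be the minimum of $\ord(\eta_i-\eta_j)$ for $i,j\in s$, and $\eta_s$ be the sum of the terms of order less than $\rho_s$ of any root in $s$. Let $b_s$ be the least common denominator of the exponents of $\eta_s$. It is the number of Galois conjugates of $s$. For any $j\in s$, set
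\begin{equation*}
x_s:=\textstyle\sum_{i\notin s}\ord(\eta_i-\eta_j),\qquad y_s:=\#s.
\end{equation*}
For $\rho$ irrational and slightly smaller than $\rho_s$, consider the valuation
\begin{equation*}
v_{s,\rho}\bigl(\textstyle\sum_ka_k(x)(y-\eta_s)^k\bigr):=\min_k(\ord a_k+k\rho).
\end{equation*}
Its values on $\C\{x,y\}$ lie in $b_s^{-1}\Z\oplus\rho\Z$, and $v_{s,\rho}(f)=x_s+y_s\rho$. So $b_sx_s$ is an integer. Put $g_s:=\gcd(b_sx_s,y_s)$. We first show that
\begin{equation} \label{6.2}
\nu_f\les\textstyle\sum_sg_s/b_s.
\end{equation}

Take $\pi$ minimal, and root the dual tree of $\pi^{-1}(0)$ at the first exceptional curve. Call a curve a {\it node} if it is the root or meets at least three other components of the total transform. Over any other exceptional curve, each component of the inverse image in $\Yt$ is a cyclic cover of ${\mathbb P}^1$ branched at most at the two intersection points, and has a single point over each of them. So the parts of the tree lying beyond the last nodes contribute no cycles to $\Delta$. Over the path joining two consecutive nodes there lie $\gcd(N_E,N_{E'})$ paths, where $E,E'$ are any adjacent curves on it. By \eqref{1.3}, $\nu_f$ is therefore at most $\sum_E\gcd(N_E,N_{E'})$, where $E$ runs over the nodes other than the root and $E'$ is the curve preceding $E$.

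We use the standard comparison of the dual tree with the Eggers tree, see \cite[Section 9.4]{Wa} and \cite[Chapters 4 and 6]{FJ}. The nodes $E$ other than the root correspond to the Galois orbits of clusters $s$ with $\rho_s>1$, and $v_{s,\rho}$ is a monomial valuation at the point $E\cap E'$. Thus $v_{s,\rho}(f)$ is divisible by $\gcd(N_E,N_{E'})$ in the value group, and this integer divides $g_s$. As the orbit of $s$ has $b_s$ elements, \eqref{6.2} follows.

Now fix a power $R$ of $2$, and consider the clusters with $R\les y_s<2R$. None of them contains two disjoint ones. So they form chains $\mathfrak c$, totally ordered by inclusion, and clusters in different chains are disjoint. Let $X_{\mathfrak c}$ be the value of $x_s$ at the smallest member of $\mathfrak c$. Then
\begin{equation} \label{6.3}
\textstyle\sum_{\mathfrak c}R\les m,\qquad\sum_{\mathfrak c}RX_{\mathfrak c}\les\kappa.
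\end{equation}

Fix $\mathfrak c$ and an element $j$ of its smallest member. For an integer $u\in[1,m]$, let $\psi(u)$ be the sum of the $m-u$ smallest numbers among the $\ord(\eta_i-\eta_j)$, $i\ne j$. Extend $\psi$ linearly between integers. Then $\psi$ is nonnegative, convex and strictly decreasing, so $\psi(u)/u$ is strictly convex and strictly decreasing. Moreover $x_s=\psi(y_s)$ for $s\in\mathfrak c$.

Fix also positive integers $b,k$, and consider the $s\in\mathfrak c$ with $b_s=b$ and $y_s=kg_s$. They give distinct lattice points
\begin{equation*}
(g_s,\;bx_s/g_s)=\bigl(y_s/k,\;bk\,\psi(y_s)/y_s\bigr)
\end{equation*}
on a strictly convex decreasing curve, inside a rectangle with sides $U=R/k$ and $V=bkX_{\mathfrak c}/R$. Suppose there are $N+1$ such points, with $N\ges1$. The $N$ consecutive differences are distinct vectors $(u,-v)$ with $u,v\in\Z_{>0}$. More than $N/3$ of them satisfy $u\les3U/N$ and $v\les3V/N$. Hence $N/3<9UV/N^2$. The number of points is thus at most $1+3(bX_{\mathfrak c})^{1/3}$, and each contributes less than $2R/bk$ to \eqref{6.2}.

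We have $k\les m$. The values of $b$ occurring in $\mathfrak c$ are totally ordered by divisibility, so the sum of $b^{-2/3}$ over them is bounded by an absolute constant. Therefore
\begin{equation*}
\textstyle\sum_{s\in\mathfrak c}g_s/b_s\ll R\,(1+X_{\mathfrak c}^{1/3})\log m.
\end{equation*}
By \eqref{6.3} and H\"older's inequality, the sum over all $\mathfrak c$ is $\ll(m+m^{2/3}\kappa^{1/3})\log m$. Finally $m\les\kappa\les2\mu_f$, and there are at most $\log_2m$ values of $R$. This proves Theorem~\ref{T6.1}.
\end{proof}

\section{Proof of Theorem~\ref{T2}} \label{S7}

For $n\ges4$, the upper bound follows from Corollary~\ref{C1} and \eqref{1.7}. For $n=3$, Theorem~\ref{T1} gives
\begin{equation*}
\nu_f\les\frac{\ga_f}{2}\sum_{r=2}^{m_f}\frac{\varphi(r)}{r^2}\les\frac{\ga_f}{2}\log m_f,
\end{equation*}
and we apply \eqref{1.7} again. For $n=2$, we use Theorem~\ref{T6.1} and \eqref{1.7}.

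For the lower bounds, let $R$ be the largest integer with $(2R^3)^n\les\mu$, so that $R^3\asymp\mu^{1/n}$. Proposition~\ref{P5.1} yields
\begin{equation*}
J_n(\mu)\gg R^{3(n-1)}\sum_{2\les r\les R/2n}\frac{\varphi(r)}{r^{n-1}}.
\end{equation*}
The last sum has order $1$ for $n\ges4$, order $\log R$ for $n=3$, and order $R$ for $n=2$. In the last case $R^4\asymp\mu^{2/3}$. This proves Theorem~\ref{T2}.

\begin{rem} \label{R7.1}
There is no sublinear bound for any size $k<n$. For $k\ges2$, the polynomial $g=(x_1\cdots x_k)^2+\sum_{i\les k}x_i^{2k+2}$ has a block of size $k$ by \eqref{1.4}; for $k=1$ take $g=x_1^2$. By the Thom--Sebastiani theorem, $g+x_{k+1}^{N+1}+\sum_{i>k+1}x_i^2$ has Milnor number $N\mu_g$ and at least $N$ blocks of size $k$.
\end{rem}

\section{Newton non-degenerate case} \label{S8}

We prove Theorem~\ref{T3}. Set $\theta:=(n-1)/(n+1)$, ${\bf1}:=(1,\dots,1)$, and $Q_k:=\prod_i[2^{k_i},2^{k_i+1})$ for $k\in\N^n$. This box contains $2^{|k|}$ lattice points.

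\medskip\noindent
{\it Upper bound.} Let $f$ be convenient and non-degenerate with $\mu_f\les\mu$. Let $\mathcal K$ be the set of $k$ such that $Q_k$ contains an interior vertex $v$ with $\gcd(v)\ges2$. For $k\in\mathcal K$ all $k_i$ are positive. The points of $Q_{k-\bf1}$ are smaller than $v$ in every coordinate, so they lie outside $\Gp(f)$. By \eqref{1.5},
\begin{equation} \label{8.1}
\textstyle\sum_{k\in\mathcal K}2^{|k|}\les2^n\mu.
\end{equation}
In particular $|k|\ll\log\mu$. No vertex is larger than another in every coordinate, so each line parallel to $\bf1$ contains at most one element of $\mathcal K$. Hence $\#\mathcal K\ll\log^{n-1}\mu$.

By \cite{An}, a $j$-dimensional lattice polytope in $\R^j$ of volume $w$ has $O(w^{(j-1)/(j+1)})$ vertices. If $V_f\cap Q_k\cap r\Z^n$ is nonempty, its points divided by $r$ are the vertices of a lattice polytope in a box with sides $2^{k_i}/r>1/2$. If this polytope has dimension $j<n$, we project it injectively to a coordinate subspace of dimension $j$. In all cases we get
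\begin{equation*}
\#(V_f\cap Q_k\cap r\Z^n)\ll(2^{|k|}r^{-n})^\theta.
\end{equation*}
Since $n\theta>2$ for $n\ges4$, the series $\sum_r\varphi(r)r^{-n\theta}$ converges. So \eqref{1.4}, \eqref{8.1} and H\"older's inequality give
\begin{equation*}
\nu_f\ll\textstyle\sum_{k\in\mathcal K}2^{|k|\theta}\ll\mu^\theta(\#\mathcal K)^{1-\theta}\ll(\mu\log^2\mu)^\theta.
\end{equation*}

\medskip\noindent
{\it Lower bound.} Fix small constants $\ep,\eta>0$ depending only on $n$. For a large integer $K$, put $A_0:=2^K$ and $\de:=\ep A_0^{-2/(n+1)}$. Consider the boxes $Q_k$ with $|k|=K$ and $|k_i-K/n|\les\eta K$ for all $i$. Their number is $\asymp K^{n-1}$. Let $L_i:=2^{k_i}$, with minimum $L_-$ and maximum $L_+$. Since $\frac1{n+1}<\frac1n<\frac2{n+1}$, we can choose $\eta$ so that, uniformly in $k$,
\begin{equation} \label{8.2}
\sqrt\de\,L_-\to\infty,\qquad\de L_+(L_+/L_-)^n\to0\qquad(K\to\infty).
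\end{equation}
Call $u\in Q_k\cap\Z^n$ {\it bad} if there is a nonzero $w\in\Z^n$ with
\begin{equation} \label{8.3}
|w_i/u_i|\les2\sqrt\de\quad\text{for all}\ i,\qquad\bigl|\textstyle\sum_iw_i/u_i\bigr|\les\de,
\end{equation}
and {\it good} otherwise.

Set $\|w\|_k:=\max_i|w_i|/L_i$, so that \eqref{8.3} implies $\|w\|_k\les4\sqrt\de$. Fix $w$, an index $i$ attaining this maximum, and the coordinates of $u$ other than $u_i$. The derivative of $w_i/u_i$ in $u_i$ has absolute value at least $\|w\|_k/4L_i$. So at most $1+8\de L_i/\|w\|_k$ values of $u_i$ satisfy \eqref{8.3}. The proportion of bad points in $Q_k$ is thus at most
\begin{equation*}
\sum_{0<\|w\|_k\les4\sqrt\de}\Bigl(\frac1{L_-}+\frac{8\de}{\|w\|_k}\Bigr)\ll\frac{A_0\de^{n/2}}{L_-}+\frac{\de L_+A_0}{L_-^n}+A_0\de^{(n+1)/2}.
\end{equation*}
Here we used that $\|w\|_k\ges1/L_+$ for $w\ne0$, and that $O(A_0t^n)$ vectors satisfy $\|w\|_k\les t$ if $t\ges1/L_-$. The first two terms tend to $0$ by \eqref{8.2}, and the third equals $\ep^{(n+1)/2}$. For $\ep$ small and $K$ large, at least half of the lattice points of each box are therefore good.

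The product of the coordinates of any of these points lies in $[A_0,2^nA_0)$. By the pigeonhole principle, there is $A$ in this interval such that $\gg\de A_0K^{n-1}$ good points $u$ satisfy $A\les\prod_iu_i\les e^\de A$. Set
\begin{equation*}
S:=\{u'\in\Z_{>0}^n\mid\textstyle\prod_iu'_i\ges A\}.
\end{equation*}
We claim that each such $u$ is the unique minimum point of $u'\mapsto\sum_iu'_i/u_i$ on $S$. Indeed, let $u+w\in S$, and assume that the numbers $s_i:=w_i/u_i$ satisfy $\sum_is_i\les0$. Since $\sum_i\log(1+s_i)\ges-\de$, we get $\sum_is_i\ges-\de$ and $0\les s_i-\log(1+s_i)\les\de$ for each $i$. For $\de$ small this implies \eqref{8.3}, so $w=0$.

Let $f$ be a general polynomial whose Newton polytope is the convex hull of $2(S-{\bf1})$. It is convenient and non-degenerate. By the claim, the points $2(u-{\bf1})$ are interior vertices in $2\Z^n$. If $v\in\R_{\ges0}^n\setminus\Gp(f)$, then $\lfloor v/2\rfloor+{\bf1}\notin S$. So \eqref{1.4} and \eqref{1.5} give
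\begin{equation*}
\nu_f\gg A_0^\theta K^{n-1}=(A_0K^{n+1})^\theta,\qquad\mu_f\ll\#(\Z_{>0}^n\setminus S)\ll A_0K^{n-1}.
\end{equation*}
Given $\mu$, take the largest $K$ for which the last bound ensures $\mu_f\les\mu$. Then $A_0K^{n-1}\asymp\mu$ and $K\asymp\log\mu$, so $\nu_f\gg(\mu\log^2\mu)^\theta$. This proves Theorem~\ref{T3}.

\end{document}
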